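\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Brownian loop measure for arbitrary boundary lengths]{The total mass of Brownian loop measure for large genus: arbitrary boundary lengths and killing rates}
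\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $|\mu^\kappa_{\bar X}|$ be the mass that the Brownian loop measure with killing rate $\kappa$ gives to the non-peripheral loops of a Weil-Petersson random surface $X\in\cM_{g,n}(\bL)$. We determine its expectation as $g\to\infty$, with a power-saving error that is uniform over all $\bL\in\R^n_{\ge0}$ and $\kappa\ge0$ that are not both zero, and over all $n\le g^\alpha$, where $\alpha<\frac12$. The exponent $\frac12$ is sharp. In particular:
\begin{enumerate}
\item For fixed $\kappa>0$, the limit equals that for closed surfaces if and only if the total boundary length $L$ is $o(g)$. Hou and Wu treated $L=o(\sqrt g)$ with $n$ fixed.
\item For $\kappa=0$ and $0<L=o(g)$, the expectation is $\log(4\pi^2g/L)+0.3558\ldots+o(1)$.
\end{enumerate}
The proof uses a new asymptotic formula for Weil-Petersson volumes, valid for all boundary lengths.
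\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complete hyperbolic surface $S$, the Brownian loop measure with killing rate $\kappa$ is
\[
\mu_S^\kappa=\int_0^\infty e^{-\kappa t}\,\frac{dt}{t}\int_S\mathbb W^t_{x\to x}\,d\mathrm{vol}(x),
\]
where $\mathbb W^t_{x\to x}$ is the unnormalized bridge measure of the diffusion generated by the Laplacian. It originates in the work of Lawler, Schramm and Werner in the plane; see \cite{LaW}. Wang-Xue \cite{WaX} and Lemonde-Wang \cite{LeW} expressed the mass of a free homotopy class through the length of its closed geodesic.

Let $\cM_{g,n}(\bL)$ be the moduli space of hyperbolic surfaces of genus $g$ with boundary lengths $\bL=(L_1,\dots,L_n)$, where length zero stands for a cusp. Write $\PP$ and $\E$ for the Weil-Petersson probability and expectation on it. Gluing funnels to $X\in\cM_{g,n}(\bL)$ gives a complete surface $\bar X$. A loop is \emph{non-peripheral} if it cannot be homotoped to a point, into a cusp or into a funnel, and $|\mu^\kappa_{\bar X}|$ denotes the mass of all such loops.

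Hou and Wu \cite[Theorem 1.1]{HW} proved that $\E|\mu^\kappa_{\bar X}|$ converges as $g\to\infty$ when $\kappa>0$ and $n$ are fixed and $\sum L_i^2=o(g)$. For $\kappa=0$ they treated the iterates of simple geodesics, whose expected mass is asymptotic to $\frac12\log g$. In this work we remove the condition on $\bL$, allow $\kappa$ to vary or vanish, and let $n$ grow. Put
\[
N=2g-2+n,\qquad L=L_1+\dots+L_n,\qquad s=\tfrac12+\sqrt{\tfrac14+\kappa}.
\]
The answer depends on $\bL$ only through the ratio of the area $2\pi N$ to the perimeter $L$. Set $\delta=1$ if $L=0$. Otherwise let $\delta\in(0,1)$ be the unique solution of
\begin{equation}\label{delta}
\frac1{\pi\delta}-\cot(\pi\delta)=\frac{2\pi N}{L}.
\end{equation}

\begin{theorem}\label{main}
For every $0<\alpha<\frac12$ there are $\eta,C,g_0>0$ with the following property. If $g\ge g_0$, $0\le n\le g^\alpha$, $\bL\in\R^n_{\ge0}$, $\kappa\ge0$ and $\kappa+L>0$, then
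\[
\Big|\,\E|\mu^\kappa_{\bar X}|-\fc(s,\delta)\Big|\le\frac{C}{(g+L)^{\eta}},\qquad\text{where}\quad
\fc(s,\delta)=\sum_{j=1}^\infty\frac1j\log\frac{\Gamma(s-\delta/j)\,\Gamma(s+\delta/j)}{\Gamma(s)^2}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $g\to\infty$ with $n\le g^\alpha$, and put $c_0=\sum_{j\ge2}\frac1j\log\frac{\pi/j}{\sin(\pi/j)}=0.3558\ldots$.
\begin{enumerate}
\item For fixed $\kappa>0$, we have $\E|\mu^\kappa_{\bar X}|\to\fc(s,1)$ if and only if $L=o(g)$.
\item If $0<L=o(g)$, then $\E|\mu^0_{\bar X}|=\log(4\pi^2g/L)+c_0+o(1)$.
\item For closed surfaces, the Selberg zeta function satisfies $\E\log Z_X'(1)=-c_0+O(g^{-\eta})$.
\end{enumerate}
\end{corollary}

By (2) and \cite[Theorem 1.2]{HW}, for fixed $\bL\ne0$ the simple geodesics carry asymptotically half of the expected mass. Part (3) may be compared with the bound $\E|\log Z'_X(1)|=O(g^{1-c})$ of He-Wu \cite{HeW}.

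The range of Theorem \ref{main} is close to the largest possible. The expectation is infinite if $\kappa=L=0$ or $\kappa<0$, and the formula fails for $n\asymp\sqrt g$ cusps; see the end of Section \ref{sec-long}. We do not treat the window $n=g^{1/2-o(1)}$, and we do not optimize $\eta$.

\begin{rem*}
The limit printed in \cite[Theorem 1.1]{HW} differs from $\fc(s,1)$. With $k=1-s$, the $m$-th iterate of a geodesic of length $x$ carries the factor $e^{kmx}$, as stated in \cite[Section 2.1]{HW}, but \cite[Proposition 3.6]{HW} uses $e^{kx}$. Once the exponent is restored, the argument of Hou and Wu gives $\fc(s,1)$.
\end{rem*}

Our second result is the volume estimate behind Theorem \ref{main}. Let $M=3g-3+n$ and
\[
P(w)=\frac{\theta^3}{\sin\theta-\theta\cos\theta}\quad(\theta=\pi\sqrt w),\qquad S_x(w)=\frac{\sinh(x\sqrt w/2)}{x\sqrt w/2}.
\]

\begin{theorem}\label{volume}
For every $0<\alpha<\frac12$ there is $\eta>0$ such that, uniformly for $n\le g^\alpha$ and $\bL\in\R^n_{\ge0}$, the Weil-Petersson volume of $\cM_{g,n}(\bL)$ is
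\[
V_{g,n}(\bL)=\big(1+O(g^{-\eta})\big)\,\frac{4^N(N-1)!}{4\pi}\;[w^M]\Big(P(w)^N\prod_{i=1}^nS_{L_i}(w)\Big).
\]
\end{theorem}

For one boundary, a formula of this type was predicted by Saad-Shenker-Stanford \cite{SSS}. Guillermit \cite{Gui} treated lengths $O(\sqrt g)$. The closest rigorous work we know is that of Wang et al.\ \cite{W+}. They find the ratios of adjacent coefficients of $V_{g,1}(L)$ in all degrees, governed by the same trigonometric function as \eqref{delta}. They also compare the volume recursion with an explicit solvable model, up to a factor $e^{O(\sqrt g)}$. We too compare with an explicit solution, and we make the comparison asymptotically exact by adapting Aggarwal's random walk method for $\psi$-classes \cite{Agg}. At $\bL=0$, Theorem \ref{volume} agrees with the value of Zograf's constant found in \cite{W+,LX}.

Theorem \ref{volume} shows that oriented simple geodesics have length density close to $4\sinh^2(\delta x/2)/x$. This interpolates between the density of Mirzakhani-Petri \cite{MP} at $\delta=1$ and that of random maps \cite{JL,BGL} as $\delta\to0$. Non-simple geodesics of length $O(\log(g+L))$ are handled by the method of Wu-Xue \cite{WuX}, as in \cite{HW}. Longer loops matter when $\kappa$ is small. To reach them we split a heat trace at logarithmic time, in the spirit of the work of Naud \cite{Nau} and He-Wu \cite{HeW} on closed surfaces, and we locate the small eigenvalues of $\bar X$.

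\subsection*{Notations} We put $G=g+L$. Both $f_1\prec f_2$ and $f_1=O(f_2)$ mean $|f_1|\le Cf_2$, and $f_1\asymp f_2$ means $f_1\prec f_2\prec f_1$. The positive constants $C,c,\eta$ may change from line to line. They may depend on $\alpha$ and on parameters declared fixed, but never on $g,n,\bL,\kappa$ or $X$. The coefficient of $w^k$ in a series $F$ is $[w^k]F$.

\subsection*{Plan of the paper} Section \ref{sec-pre} collects the known results that we use. Section \ref{sec-vol} estimates intersection numbers in all degrees and proves Theorem \ref{volume}. Section \ref{sec-short} deals with geodesics of length $O(\log G)$. Section \ref{sec-long} deals with long loops and finishes the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminary}\label{sec-pre}

\subsection{The Brownian loop measure and the heat trace}
Let $\cP(X)$ be the set of oriented primitive non-peripheral closed geodesics. For a function $\varphi=\varphi(u)\ge0$ put
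\[
F_\varphi(x)=\sum_{j\ge1}\frac{\varphi(jx)}{j(e^{jx}-1)},\quad
\Sigma_X(\varphi)=\sum_{\gamma\in\cP(X)}F_\varphi(\ell_\gamma),\quad
\Sigma_\delta(\varphi)=\int_0^\infty F_\varphi(x)\frac{4\sinh^2(\delta x/2)}{x}dx.
\]
If $\varphi\le1$, then $F_\varphi(x)\le2/(e^x-1)$. By \cite[Lemma 3.2]{WaX} and \cite[Lemma 3.1]{LeW},
\[
|\mu^\kappa_{\bar X}|=\Sigma_X(e^{(1-s)u}).
\]
For $s>\delta$, Frullani's integral and the product formula for $\Gamma$ give
\[
\Sigma_\delta(e^{(1-s)u})=-\sum_{j\ge1}\frac1j\sum_{k\ge0}\log\Big(1-\frac{\delta^2}{j^2(s+k)^2}\Big)=\fc(s,\delta).
\]
In particular $\fc$ is strictly increasing in $\delta$.

Let $\varphi_t(u)=u(4\pi t)^{-1/2}e^{-(u-t)^2/4t}$, $H_X(t)=\Sigma_X(\varphi_t)$ and $H_\delta(t)=\Sigma_\delta(\varphi_t)$. Since
\begin{equation}\label{laplace}
\int_0^\infty e^{-\kappa t}\varphi_t(u)\frac{dt}t=e^{(1-s)u},
\end{equation}
we have
\begin{equation}\label{heatmass}
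|\mu^\kappa_{\bar X}|=\int_0^\infty e^{-\kappa t}H_X(t)\frac{dt}t,\qquad
\fc(s,\delta)=\int_0^\infty e^{-\kappa t}H_\delta(t)\frac{dt}t.
\end{equation}
The terms of $H_X$ are Selberg's hyperbolic orbital integrals for the heat kernel, so
\begin{equation}\label{bridge}
H_X(t)=\int_{\bar X}\mathbb W^t_{x\to x}(\text{non-peripheral loops})\,d\mathrm{vol}(x).
\end{equation}

Put $\lambda_*=\delta(1-\delta)$ if $\delta\ge\frac12$, and $\lambda_*=\frac14$ otherwise. We have
\[
H_\delta(t)=\frac{e^{-t/4}}{\sqrt{4\pi t}}\int_0^\infty\sum_{j\ge1}\frac{2\sinh^2(\delta x/2)}{\sinh(jx/2)}e^{-j^2x^2/4t}dx.
\]
The fraction with $j=1$ is $e^{(\delta-1/2)x}+O(1)$, and the fractions with $j\ge2$ have bounded sum. Hence
\begin{equation}\label{modeltrace}
H_\delta(t)=e^{-\lambda_*t}+O(e^{-t/4}).
\end{equation}

\subsection{Counting geodesics}
A \emph{subsurface} $Y$ of $X$ is connected, has geodesic boundary and has embedded interior. Two of its boundary curves may coincide in $X$, in which case both count in $\ell(\p Y)$. A primitive non-simple closed geodesic $\gamma$ has length greater than $1$. It fills a subsurface $X(\gamma)$ with $\ell(\p X(\gamma))\le2\ell_\gamma$, obtained by adding the complementary discs to a regular neighborhood of $\gamma$ and straightening the boundary.

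\begin{lemma}\label{count}
\begin{enumerate}
\item The number of $\gamma\in\cP(X)$ with $\ell_\gamma\le u$ is $O(Ne^u)$.
\item Fix $k\ge1$ and $0<\eps<\frac12$. If $|\chi(Y)|\le k$, then $O(e^{u-\frac{1-\eps}2\ell(\p Y)})$ closed geodesics of length at most $u$ fill $Y$.
\item If $|\chi(X(\gamma))|>k\ge1$, then $X$ has a subsurface $Y$ with $|\chi(Y)|=k$ and $\ell(\p Y)\le2\ell_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \cite[Lemma 6.6.4]{Bus} and the collar theorem, after doubling. Part (2) is \cite[Theorem 4]{WuX}. Both pass to cusps by letting boundary lengths tend to zero.

For (3), build the graph $\gamma$ from a vertex by adding one edge at a time, keeping it connected. At each stage take a regular neighborhood together with its complementary discs. One step lowers its Euler characteristic by at most one, so the value $-k$ is attained. The boundary at that stage runs along each edge at most twice, and we straighten it.
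\end{proof}

\subsection{Weil-Petersson volumes}
Let $\Gamma$ be a multicurve with $k$ non-peripheral components. Let $V(\Gamma,\mathbf x)$ be the product of the volumes of the moduli spaces of its complementary pieces, when the curves have lengths $\mathbf x$. Mirzakhani's integration formula \cite[Theorem 7.1]{Mir07} states that for $F\ge0$,
\begin{equation}\label{MIF}
\E\sum_{\Gamma'\in\mathrm{Mod}_{g,n}\cdot\Gamma}F(\ell_{\Gamma'})=C_\Gamma\int_{\R_+^k}F(\mathbf x)\frac{V(\Gamma,\mathbf x)}{V_{g,n}(\bL)}\,x_1\cdots x_k\,d\mathbf x .
\end{equation}
Here $0<C_\Gamma\le1$, and $C_\Gamma=\frac12$ for one unoriented non-separating curve when $g>2$.

The intersection numbers $[\bd]_g\ge0$, for $\bd\in\mathbb Z_{\ge0}^n$, are defined by
\begin{equation}\label{poly}
V_{g,n}(\bL)=\sum_{|\bd|\le M}[\bd]_g\prod_{j=1}^n\frac{(L_j/2)^{2d_j}}{(2d_j+1)!},\qquad|\bd|=\sum_jd_j.
\end{equation}
They are set to zero if an index or the genus is negative, if $|\bd|>M$, or if $N\le0$. Write
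\[
B(w)=\frac{\theta}{\sin\theta}=\prod_{j\ge1}\Big(1-\frac w{j^2}\Big)^{-1}=\sum_{i\ge0}b_iw^i,\qquad1=b_0\le b_1\le\dots\le2.
\]
For $N\ge2$ and $m=M-|\bd|$, Mirzakhani's recursion reads as follows (see \cite[Section 2]{MZ}); a hat marks an omitted entry.
\begin{multline}\label{rec}
[\bd]_g=4\sum_{i=0}^mb_i\Bigg(\sum_{j=2}^n(2d_j+1)\,[d_1+d_j+i-1,\bd_{\hat1,\hat\jmath}]_g\\
+2\sum_{k+l=d_1+i-2}\Big([k,l,\bd_{\hat1}]_{g-1}+\sum_{\substack{g_1+g_2=g\\I\sqcup J=\{2,\dots,n\}}}[k,\bd_I]_{g_1}[l,\bd_J]_{g_2}\Big)\Bigg).
\end{multline}
We call its three kinds of terms \emph{merges}, \emph{splits} and \emph{separations}. We also use
\begin{equation}\label{known}
[\bd]_g\le V_{g,n}(0)\le C^NN!,\qquad \frac{V_{g-1,2}(0)}{V_{g,0}}=1+O\Big(\frac1g\Big),\qquad[3g-2]_g=\frac{4^{3g-2}(6g-3)!!}{24^g\,g!}.
\end{equation}
The first statement holds for all $(g,n)$ with $N\geq1$. It and the second follow from \cite[Section 3]{Mir13} and \cite[Theorem 1.2]{MZ}. The third is the Witten-Kontsevich evaluation $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$.

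\section{Weil-Petersson volumes for arbitrary boundary lengths}\label{sec-vol}

A \emph{state} is a pair $\sigma=(g,\bd)$ with $g\ge0$, $n\ge1$, $N\ge1$ and $m=M-|\bd|\ge0$. We always order $\bd$ so that $d_1$ is a smallest entry. Put
\[
D=\sum_j(2d_j+1)=3N-2m,\qquad c_{N,m}=[w^m]P^N,\qquad f(\sigma)=\frac{[\bd]_g}{4^N(N-1)!\,c_{N,m}}.
\]
Note that $n\le D\le3N$. Theorem \ref{volume} will follow from the next statement.

\begin{theorem}\label{brackets}
Fix $0<\alpha<\frac12$. Every state satisfies $f(\sigma)\le C^{\min(n,N)}$. If $n\le\frac12N^\alpha$, then $f(\sigma)=\frac1{4\pi}+O(N^{-\eta})$.
\end{theorem}

\subsection{The recursion as an average}
The product formula for the Bessel function $J_{3/2}$ gives
\[
P(w)=3\prod_{j\ge1}(1-w/w_j)^{-1},\qquad 2<w_1<w_2<\cdots,\quad w_1<3,\quad\sum_jw_j^{-1}=\frac{\pi^2}{10}.
\]
So $c_{N,m}\ge3^{N-m}$, and \eqref{known} gives a universal $K_0\ge1$ with
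\begin{equation}\label{crude}
f(\sigma)\le K_0^N.
\end{equation}
Direct differentiation shows that
\begin{equation}\label{ode}
3-2wP'/P=P/B,\qquad\text{hence}\qquad\big(3(N-1)-2w\p_w\big)P^{N-1}=(N-1)P^N/B.
\end{equation}
For $N\ge2$ and $0\le i\le m$ put
\[
q_i=\frac{b_i\,c_{N-1,m-i}}{(N-1)\,c_{N,m}},\qquad q=\sum_iq_i,\qquad D_i=D+2i-3.
\]

\begin{lemma}\label{weights}
We have $\sum_iq_iD_i=1$, $\ \sum_iiq_iD_i\ge\frac{5m}{3N}$, $\ q_i\le\frac2{N-1}$ and $q\prec1/\max(D,\sqrt N)$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $q_iD_i=b_i[w^{m-i}](P^N/B)/c_{N,m}$. This gives the first claim. It also gives
\[
\sum_iiq_iD_i=\frac{[w^m](P^N\,wB'/B)}{c_{N,m}},\qquad\text{while}\qquad\frac mN=\frac{[w^m](P^N\,wP'/P)}{c_{N,m}}.
\]
The $k$-th coefficients of $wB'/B$ and $wP'/P$ are $\zeta(2k)$ and $\sum_jw_j^{-k}$. Their ratio is $\frac53$ for $k=1$ and exceeds $2$ for $k\ge2$. This proves the second claim.

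The first claim can be written as $(N-1)c_{N,k}=\sum_{l\le k}b_{k-l}(3N-3-2l)c_{N-1,l}$. For $k\le m-1$ all terms are nonnegative, so $c_{N,k}$ is nondecreasing in that range. The product formula gives $c_{N,m-1}\le w_1c_{N,m}$ and $3c_{N-1,l}\le c_{N,l}$. Thus $c_{N-1,m-i}\le c_{N,m}$, which is the third claim.

Finally, $q\le1/(D-3)$ if $D\ge4$. The indices with $D_i\le\sqrt N$ contribute $O(N^{-1/2})$ to $q$ by the third claim. So do the others by the first claim, since only $D_0\ge-2$ can be negative.
\end{proof}

Dividing \eqref{rec} by $4^N(N-1)!\,c_{N,m}$ gives
\begin{equation}\label{avg}
f=Kf+Q.
\end{equation}
Here $Q\ge0$ comes from the separations. The positive operator $K$ gives weight $q_i(2d_j+1)$ to a merge and $2q_i$ to a split; moves that do not lead to a state are omitted. A move with parameter $i$ changes $(N,m,D)$ into $(N-1,m-i,D_i)$. A merge lowers $n$ by one, and a split raises it by one.

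If $g\ge1$, the moves with parameter $i$ have total weight $q_iD_i$, except when $i=d_1=0$. In that case the weight is $q_0(D-\#\{j:d_j=0\})$. Therefore
\begin{equation}\label{mass}
K1\le1+\frac CN\ \text{ always},\qquad|K1-1|\prec\frac nN\mathbf 1_{\{d_1=0\}}\ \text{ if }g\ge1.
\end{equation}

A separation involves two states $\sigma_1,\sigma_2$ with $N_1+N_2=N-1$, $m_1+m_2=m-i$ and $n_1+n_2=n+1$. By symmetry we may take $r=N_1\le N_2$. Since $\sum_{m_1+m_2=m-i}c_{N_1,m_1}c_{N_2,m_2}=c_{N-1,m-i}$,
\begin{equation}\label{Q}
Q(\sigma)\le4q\sum_{(g_1,I):\,r\le N_2}\frac{(r-1)!\,(N-2-r)!}{(N-2)!}\max_{k,l}f(\sigma_1)f(\sigma_2).
\end{equation}
As $|I|\le r+1$, each $r$ arises from at most $\min\{2^n,\binom{n+r+1}{r+1}\}$ pairs $(g_1,I)$.

We record an elementary sum. Fix $C_0,r_0\ge1$ and $0<\eps\le1/(6C_0)$. If $n\le\eps N$ and $N$ is large, then
\begin{equation}\label{sum}
\sum_{r_0\le r\le\eps N}C_0^r\,\frac{r!}{N^r}\binom{n+r+1}{r+1}\le2C_0^{r_0}\frac{(n+r_0+1)^{r_0+1}}{N^{r_0}},
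\end{equation}
because each term is at most half of the preceding one.

\subsection{A Lyapunov function}
Put $\omega=720K_0\,qn^2/N+N^{-2}$. Since $qn\prec1$, we can fix $0<\eps_0\le1/(60K_0)$ such that $\omega\le\frac12$ whenever $n\le\eps_0N$. Let $\beta=\max(8,K_0^{2/\eps_0})$ and $a=(1-2\alpha)/6$. Define the following functions of a state:
\begin{gather*}
W=\beta^nD^{-8\beta},\qquad z=\sum_j(2-d_j)_+,\qquad\Lambda=z+\log(1+W/N),\\
\Xi=\beta^{-N^\alpha}W,\qquad\Psi=N^{-\frac12-2a}\Lambda+\Xi,\qquad U=1+\Psi,\qquad\cE=|K1-1|+\omega U.
\end{gather*}
We have $\Lambda\prec n$ and $U\prec\beta^n$. On states with $n>2N^\alpha$, the function $\Xi$ grows faster than any power of $N$.

\begin{lemma}\label{lyap}
The following hold for large $N$.
\begin{enumerate}
\item If $n>2N^\alpha$, then $KU\le U/2$.
\item If $n\le2N^\alpha$, then $K\Psi+2\cE\le\Psi+N^{-1-a}$.
\item In every separation with $r\le N_2$, we have $U(\sigma_2)\le5^rU(\sigma)$.
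\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge4$ and $y_i=D/D_i\le n/(n-3)$. The merges with parameter $i$ weigh at most $q_iD_iy_i$. As $d_1$ is smallest, the splits weigh at most $q_i(D/n+2i)\le q_iD_i(1-y_i+4y_i/n)$. Since $y^{8\beta}(1-y)\le1/(8\beta)$,
\[
\frac{KW}W\le\sum_iq_iD_i\,y_i^{8\beta}\Big(\frac{y_i}\beta+\beta\Big(1-y_i+\frac{4y_i}n\Big)\Big)\le\frac14+O\Big(\frac1n\Big).
\]
For bounded $n$ the quantity $KW$ is bounded. So for all states with $N$ large,
\begin{equation}\label{KW}
KW\le\tfrac13W+C,\qquad K\Xi\le\tfrac25\Xi+N^{-2}.
\end{equation}
This proves (1).

For (2), every merge, and every split with $k,l\ge2$, replaces $z$ by at most $(z-1)_+$. The other splits have total weight at most $8q$ and raise $z$ by at most $4$. Next, \eqref{mass}, \eqref{KW} and Jensen's inequality give
\[
K\log\Big(1+\frac WN\Big)\le\log\Big(1+\frac W{3N}\Big)+O\Big(\frac nN\Big).
\]
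Let $\iota=1$ if $z>0$ or $W\ge N$, and $\iota=0$ otherwise. We obtain $K\Lambda\le\Lambda-\iota/3+O(N^{-1/2})$, and hence
\[
K\Psi\le\Psi-\tfrac13\iota N^{-\frac12-2a}-\tfrac35\Xi+O(N^{-1-2a}).
\]
On the other hand, $U\le2+\Xi$ and $|K1-1|+\omega\prec N^{\alpha-1}=N^{-\frac12-3a}$. If $\iota=0$, then $K1=1$ and $n\prec\log N$, so that $\omega\prec N^{-3/2}\log^2N$. These bounds give (2).

For (3), we have $n_2\le n$. Also $D(\sigma_1)\le3r$, so $D(\sigma_2)\ge D(1-1/n)-3r$. Suppose $n$ is large. If $r\le\sqrt n$, this gives $(D/D(\sigma_2))^{8\beta}\le2$. If $r>\sqrt n$, it gives $(D/D(\sigma_2))^{8\beta}\le(8r)^{8\beta}\le2^r$. Thus $W(\sigma_2)\le2^rW(\sigma)+C$ for every $n$. Moreover $\beta^{N^\alpha-N_2^\alpha}\le2^r$, and $nN^{-1/2-2a}=o(U(\sigma))$. So $U(\sigma_2)\le1+4^r\Xi(\sigma)+o(U(\sigma))$, which proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{brackets}}
\emph{Step 1: the upper bound.} For $A\ge1$ consider the bounded increasing sequence
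\[
h_N=\prod_{j=1}^N\max\big(1,\sqrt{A/j}\big)\,(1+j^{-1-a}).
\]
Comparing the $j$-th and the $(N_2+j)$-th factors shows that
\begin{equation}\label{hconv}
h_rh_{N_2}\le C\binom{N-1}r^{1/2}h_{N-1}\qquad(r+N_2=N-1),
\end{equation}
with $C$ independent of $A$. We prove $f\le h_NU$ by induction on $N$. The inductive step will work for $N>N_*$, with $N_*$ independent of $A$. We then choose $A$ so large that \eqref{crude} covers $N\le N_*$.

If $n>\eps_0N$, then $U\ge\beta^{\eps_0N/2}\ge K_0^N\ge f$. So let $n\le\eps_0N$. In the terms of \eqref{Q} with $r\le\eps_0N$, the factorial quotient is at most $r!(2/N)^r$. By \eqref{crude} and Lemma \ref{lyap}(3), $f(\sigma_1)f(\sigma_2)\le(5K_0)^rh_{N-1}U$. By \eqref{sum}, these terms add up to at most $720K_0q\frac{n^2}Nh_{N-1}U$.

For $r>\eps_0N$ we use $f(\sigma_1)f(\sigma_2)\prec h_rh_{N_2}\beta^n$, together with $\beta^n\le e^{o(N)}U$ and $\binom{N-1}r\ge(2\eps_0)^{-\eps_0N}$. By \eqref{hconv}, these terms add up to at most
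\[
e^{o(N)}\,2^{\eps_0N}(2\eps_0)^{\eps_0N/2}\,h_{N-1}U\le N^{-2}h_{N-1}U.
\]
Hence
\begin{equation}\label{Qbound}
Q\le h_{N-1}\,\omega U.
\end{equation}
Now \eqref{avg} and Lemma \ref{lyap}(1),(2) give
\[
f\le h_{N-1}(KU+\omega U)\le h_{N-1}(1+N^{-1-a})U\le h_NU.
\]
This closes the induction. So $f\prec U\prec\beta^n$, which with \eqref{crude} is the first assertion.

\smallskip
\emph{Step 2: drift towards the states with $(m,n)=(0,1)$.} Put
\[
\Theta=(mN^{-8/5})^{a/2}\ \text{ if }m\ge1,\qquad\Theta=\sqrt{n/N}\ \text{ if }m=0.
\]
We claim that for large $N$, $n\le2N^\alpha$ and $(m,n)\ne(0,1)$,
\begin{equation}\label{Theta}
K\Theta\le\Theta+|K1-1|-N^{-1-a}.
\end{equation}
Note that $\Theta=o(1)$ in this range. If $m=0$, then $q_0=1/(D-3)$, and the splits weigh $2q_0(d_1-1)_+\le1/n$. For $n\ge2$ we have
\[
(1-\tfrac1n)\sqrt{n-1}+\tfrac1n\sqrt{n+1}\le\sqrt n-c/\sqrt n.
\]
So $K\Theta\le\Theta+|K1-1|-c/\sqrt{nN}+O(\sqrt nN^{-3/2})$, which implies \eqref{Theta}.

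If $m\ge1$, put $\nu=\sum_i(i/m)q_iD_i\ge\frac5{3N}$. The moves with $i=m$ weigh at most $\nu$ and lead to states with $\Theta\prec N^{-1/4}$. For the others we use $(1-i/m)^{a/2}\le1-ai/(2m)$. This gives
\[
K\Theta\le\Theta\,\Big(1-\frac1N\Big)^{-4a/5}\Big(K1-\frac{a\nu}2\Big)+O(\nu N^{-1/4}).
\]
Here $\Theta\ge N^{-4a/5}$, $\frac{4a}5<\frac14$ and $\frac56>\frac45$. Therefore $K\Theta\le\Theta+|K1-1|-c\,\Theta/N$, and \eqref{Theta} follows again.

\smallskip
\emph{Step 3: the limit.} Let $\Delta=|f-\frac1{4\pi}|$. We prove $\Delta\le C_1(\Psi+\Theta)$ by induction on $N$, for a large constant $C_1\ge\sup_Nh_N$. For bounded $N$ this is clear. For $n>2N^\alpha$ it follows from Step 1. For $(m,n)=(0,1)$, \eqref{known} and Stirling's formula give
\[
f=\frac{4^{3g-2}(6g-3)!!}{24^g\,g!\;12^{2g-1}(2g-2)!}=\frac1{4\pi}+O\Big(\frac1N\Big).
\]
For the remaining states, \eqref{avg}, \eqref{Qbound}, \eqref{Theta} and Lemma \ref{lyap}(2) give
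\[
\Delta\le K\Delta+C_1\cE\le C_1(K\Psi+K\Theta+\cE)\le C_1(\Psi+\Theta).
\]
Since $\Psi+\Theta\prec N^{-\eta}$ for $n\le\frac12N^\alpha$, the theorem follows. \qed

\subsection{Coefficient ratios and the proof of Theorem \ref{volume}}
From now on $g$ is large and $n\le g^\alpha$. We apply Theorem \ref{brackets} with an exponent strictly between $\alpha$ and $\frac12$. Write
\[
\Phi(w)=P(w)^N\prod_{i=1}^nS_{L_i}(w)=\sum_kv_kw^k,\qquad w_*=v_{M-1}/v_M.
\]

\begin{lemma}\label{ratio}
For $|k-M|\le\sqrt N$ we have $v_{k-1}/v_k=\delta^2(1+O(g^{-1/2}))$. Moreover $v_{M-j}\le w_*^jv_M$ for all $j\ge0$, and $v_Mw_*^M\ge c\,\Phi(w_*)/\sqrt N$.
\end{lemma}

\begin{proof}
Let $u>0$ with $u^2\le\frac32$. By the product formulas for $P$ and $\sinh$, the weights $v_ku^{2k}/\Phi(u^2)$ are the law of a sum of independent Bernoulli and geometric variables. The geometric ones have ratio at most $\frac34$. So this law is log-concave, and its variance is at most four times its mean $\mathfrak m$. Chebyshev's inequality gives an atom of size at least $c/(1+\sqrt{\mathfrak m})$ within $4\sqrt{\mathfrak m}$ of $\mathfrak m$. By unimodality, every mode is within $C(1+\sqrt{\mathfrak m})$ of $\mathfrak m$.

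Since $|y\coth y-1-y|\le1$ for $y\ge0$, we have $\mathfrak m=\phi(u)+O(n)$, where
\[
\phi(u)=N\frac{u^2P'(u^2)}{P(u^2)}+\frac{uL}4.
\]
By \eqref{ode} and \eqref{delta}, $\phi(\delta)=3N/2=M+n/2$. Also $\phi(u)/u$ is increasing. Take $u_\pm=\delta(1\pm C_2N^{-1/2})$ with $C_2$ large. Then the modes for $u_+$ exceed $M+\sqrt N$, and those for $u_-$ are below $M-\sqrt N-1$. Thus $u_-^2\le v_{k-1}/v_k\le u_+^2$ for $|k-M|\le\sqrt N$.

The second claim is log-concavity. For the third, $M$ is a mode when $u^2=w_*$, and then $\mathfrak m\prec N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
For $n\ge1$, insert Theorem \ref{brackets} into \eqref{poly}, whose terms are nonnegative. For $n=0$, apply the result to $V_{g-1,2}(0)$, and use \eqref{known} and Lemma \ref{ratio} with $\delta=1$.
\end{proof}

\section{The total mass over short closed geodesics}\label{sec-short}

Let $\ell_0$ be the minimum of $1$ and of the lengths of the geodesics in $\cP(X)$. This section proves the following.

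\begin{theorem}\label{short}
Fix $A\ge1$. Uniformly over measurable $\varphi$ with $0\le\varphi(u)\le\min(1,G^Ae^{-u})$,
\[
\E\,\Sigma_X(\varphi)=\Sigma_\delta(\varphi)+O(G^{-\eta}).
\]
Moreover $\PP(\ell_0<u)\prec u^2$ for $0<u\le1$.
\end{theorem}

Put $T=(A+2)\log G$. Since $1/\theta-\cot\theta\ge\theta/3$ on $(0,\pi)$, we have $\delta\prec g/G$. Hence
\begin{equation}\label{deltasmall}
\delta T\prec\log g,\qquad\delta^2g^{-b}\prec G^{-b}\quad(0\le b\le2).
\end{equation}

\subsection{Bounds on volumes of cut surfaces}
Suppose that a multicurve $\Gamma$ with $k\ge1$ components cuts $X$ into pieces of types $(g_p,n_p)$. Let $N_p=2g_p-2+n_p$, let $f_p$ be the maximum of $f$ over the states of type $(g_p,n_p)$, and put
\[
\Omega_\Gamma=\frac{\prod_pf_p\,(N_p-1)!}{(N-1)!}.
\]
The $N_p$ add up to $N$, and the numbers $3g_p-3+n_p$ add up to $M-k$. For series with nonnegative coefficients, a product of coefficients is at most the corresponding coefficient of the product. So \eqref{poly} gives
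\[
V(\Gamma,\mathbf x)\le\Omega_\Gamma\,4^N(N-1)!\;[w^{M-k}]\Big(\Phi\prod_{e=1}^kS_{x_e}^2\Big).
\]
By Lemma \ref{ratio} and \eqref{deltasmall}, $S_x(w_*)\prec S_x(\delta^2)$ for $x\le2T$. For bounded $k$ and all $x_e\le2T$, Theorem \ref{volume} and Lemma \ref{ratio} therefore yield
\begin{equation}\label{cut}
\frac{V(\Gamma,\mathbf x)}{V_{g,n}(\bL)}\prec\delta^2\,\Omega_\Gamma\prod_{e=1}^kS_{x_e}(\delta^2)^2.
\end{equation}
Each side of each curve contributes one factor $S_{x_e}(\delta^2)\le e^{\delta x_e/2}$. If a side faces a piece of bounded topology, its series may be truncated at bounded degree, so its factor may be replaced by $T^C$.

For a subsurface $Y$, write $\Omega_Y=\Omega_\Gamma$, where $\Gamma$ is the non-peripheral part of $\p Y$.

\begin{lemma}\label{types}
Fix $k_0,r_0\ge1$. Then $\sum_Y\Omega_Y\prec(n+1)^{r_0+1}g^{-r_0}$, where the sum runs over the mapping class group orbits of subsurfaces with $r_0\le|\chi(Y)|\le N/2$ and at most $k_0$ non-peripheral boundary curves.
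\end{lemma}

\begin{proof}
There are at most $k_0+1$ pieces. An orbit is determined by the gluing pattern, which has $O(1)$ choices, by the genera of the pieces, and by the distribution of the $n$ ends. Let $N-r$ be the largest $N_p$, and fix a small $\eps>0$.

Suppose $r\le\eps N$. The other pieces include $Y$, so they form a connected surface with $|\chi|=r\ge r_0$. It has a non-peripheral boundary curve, so it contains at most $r+1$ ends of $X$. Hence there are at most $C^r\binom{n+r+1}{r+1}$ such orbits. The largest piece has $f_p\prec1$ by Theorem \ref{brackets}, so \eqref{crude} gives $\Omega_Y\prec(2K_0)^rr!/N^r$. Now apply \eqref{sum}.

Suppose $r>\eps N$. The number of orbits and the product $\prod f_p\le C^{n+2k_0}$ are both $e^{o(N)}$. The factorial quotient is at most $N\binom Nr^{-1}\le e^{-cN}$, because $N-r\ge N/(k_0+1)$. So these orbits are negligible.
\end{proof}

\subsection{Proof of Theorem \ref{short}}
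By Lemma \ref{count}(1), the geodesics longer than $T$ contribute $O(NG^Ae^{-T})=O(G^{-1})$ to $\Sigma_X(\varphi)$. The range $x>T$ contributes $O(G^{-1})$ to $\Sigma_\delta(\varphi)$. We divide the remaining geodesics into three classes.

\smallskip
\emph{Simple non-separating geodesics.} By \eqref{MIF} and Theorem \ref{volume}, the oriented ones have expected length density
\[
\frac{x\,V_{g-1,n+2}(\bL,x,x)}{V_{g,n}(\bL)}=\big(1+O(g^{-\eta})\big)\frac2x\sum_{j\ge1}\frac{x^{2j}}{(2j)!}\frac{v_{M-j}}{v_M}.
\]
By Lemma \ref{ratio}, $v_{M-j}/v_M$ equals $\delta^{2j}(1+O(g^{-1/4}))$ for $j\le g^{1/4}$, and it is at most $(2\delta)^{2j}$ for all $j$. For $x\le T$ we have $\delta x\prec\log g$, so the density is
\[
\big(1+O(g^{-\eta})\big)\frac{4\sinh^2(\delta x/2)}x.
\]
Since $F_\varphi(x)\sinh^2(\delta x/2)/x\prec\delta^2$, this class contributes the part $x\le T$ of $\Sigma_\delta(\varphi)$, up to an error $O(T\delta^2g^{-\eta})$.

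\smallskip
\emph{Simple separating geodesics.} By \eqref{cut} and Lemma \ref{types} with $k_0=r_0=1$, their density is $O(\delta^2g^{2\alpha-1}\sinh^2(x/2)/x)$. They contribute $O(T\delta^2g^{2\alpha-1})$. Both densities so far are $O(x)$ on $(0,1]$, which proves the claim about $\ell_0$.

\smallskip
\emph{Non-simple geodesics.} Here $F_\varphi(\ell_\gamma)\prec e^{-\ell_\gamma}$. Fix a large $k$ and a small $\eps$. Let $\mathcal Y_r$ be the set of subsurfaces with $|\chi(Y)|=r$ and $\ell(\p Y)\le2T$. For $1\le r\le k$, formula \eqref{MIF}, the truncated form of \eqref{cut} and Lemma \ref{types} give
\begin{equation}\label{subs}
\E\sum_{Y\in\mathcal Y_r}e^{-\delta\ell(\p Y)/2}\prec T^C\delta^2\,\frac{(n+1)^{r+1}}{g^r}.
\end{equation}
By Lemma \ref{count}(2), the geodesics of length at most $T$ that fill a given $Y\in\mathcal Y_r$ have $\sum e^{-\ell_\gamma}\prec Te^{\eps T}e^{-\ell(\p Y)/2}$. So those with $|\chi(X(\gamma))|\le k$ contribute $O(T^Ce^{\eps T}\delta^2g^{2\alpha-1})$.

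By Lemma \ref{count}(3), the others occur only if $\mathcal Y_k\ne\emptyset$. By \eqref{subs} and \eqref{deltasmall},
\[
\PP(\mathcal Y_k\ne\emptyset)\prec T^C\delta^2e^{\delta T}g^{(1-k)/2}\prec T^C\delta^2g^{-2}
\]
once $k$ is large enough in terms of $A$. On every surface $\sum_{\ell_\gamma\le T}e^{-\ell_\gamma}\prec gT$, by Lemma \ref{count}(1). So they contribute $O(T^C\delta^2g^{-1})$.

For small $\eps$, all the errors above are $O(G^{-\eta})$ by \eqref{deltasmall}. \qed

\section{The total mass over long loops}\label{sec-long}

The spectrum of the positive Laplacian of $\bar X$ below $\frac14$ consists of finitely many eigenvalues, and hyperbolic and parabolic cylinders have spectrum $[\frac14,\infty)$; see \cite{Bor}. Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\bar X$ in $[0,\frac18]$, if any, and let $\phi_j$ be orthonormal real eigenfunctions. Put $\cB=G/\ell_0$. We need two propositions. The first holds for every surface.

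\begin{proposition}\label{trace}
There are $O(\cB)$ eigenvalues $\lambda_j$. They satisfy $\lambda_0\ge\lambda_*\cB^{-C}$ and $\lambda_j\ge\cB^{-C}$ for $j\ge1$. For $t\ge1$,
\[
H_X(t)=\sum_je^{-\lambda_jt}+O(\cB e^{-t/40}).
\]
\end{proposition}

\begin{proposition}\label{bottom}
Suppose that $L>0$ and that $\eps=((n+L)/g)^{1/9}$ is sufficiently small. Let $\lambda'=\lambda_1$ if $\lambda_1$ exists, and $\lambda'=\frac18$ otherwise. Then $\lambda_0$ exists and $\lambda_0\le(1+C\eps)\lambda_*$ for every $X$. Outside an event of probability $O(\eps)$,
\[
\lambda_0\ge\big(1-C\sqrt{\eps/\lambda'}\big)\lambda_*.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{trace}}
\emph{The ends.} If $L_i>0$, let $E_i$ be the $i$-th funnel together with the adjacent standard half-collar, whose width $r_i$ is given by $e^{r_i}=\coth(L_i/4)$. If $L_i=0$, let $E_i$ be the cusp bounded by the horocycle of length $2$. By the collar theorem \cite[Chapter 4]{Bus}, the $E_i$ are disjoint cylinders $\{r>0\}\times\R/\mathbb Z$ with metric $dr^2+\rho(r)^2d\vartheta^2$, where $\rho=L_i\cosh(r-r_i)$ or $\rho=2e^{-r}$. In both cases $\rho\ge2e^{-r}$. For $R\ge1$, the surface $X_R=\bar X\setminus\{r>R\}$ is compact and connected, and it has area $O(Ge^R)$.

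Letting $r$ range over $\R$ describes the cyclic cover of $\bar X$ associated with $E_i$. The preimage of $X_R$ in this cover lies in $\{r\le R\}$. A geodesic loop based at height $r$ and winding $j\ne0$ times has length $d$ with
\begin{equation}\label{wind}
2\sinh(d/2)\ge|j|\rho(r).
\end{equation}
So the injectivity radius on $X_R$ is at least $c\ell_0e^{-R}$. By the Margulis lemma, a point of $X_R$ has $O(e^R/\ell_0)$ lifts in any unit ball of $\mathbb H$. The heat kernel of $\mathbb H$ satisfies \cite{DM}
\begin{equation}\label{DM}
p^{\mathbb H}_t(d)\prec t^{-1}(1+d)\,e^{-t/4-d/2-d^2/4t}.
\end{equation}
Summing over lifts for $t\le1$, and using the semigroup property for $t>1$, we find that the heat kernel of $\bar X$ satisfies
\begin{equation}\label{pt}
p_t(x,y)\prec e^R/\ell_0\qquad\text{for }x,y\in X_R,\text{ if }t\ge1\text{ or }d(x,y)\ge1.
\end{equation}

\emph{Decay of eigenfunctions.} Let $u=e^{\min(r,R)/4}-1$ on the $E_i$, and $u=0$ elsewhere. Then $|\nabla u|\le(u+1)/4$. The spectral bound for cylinders gives
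\[
\tfrac14\|u\phi_j\|^2\le\|\nabla(u\phi_j)\|^2=\lambda_j\|u\phi_j\|^2+\|\phi_j\nabla u\|^2\le\tfrac18\|u\phi_j\|^2+\tfrac1{16}(\|u\phi_j\|+1)^2.
\]
Hence $\|u\phi_j\|\le3$, and
\begin{equation}\label{agmon}
\int_{\bar X\setminus X_R}\phi_j^2\prec e^{-R/2}.
\end{equation}
Fix $R_0\ge1$ for which the left side is always at most $\frac14$. The number of $\lambda_j$ is then $O(\int_{X_{R_0}}p_1(x,x))=O(\cB)$.

\emph{The trace.} Let $t\ge1$ and $R\ge2$. By the spectral theorem,
\[
0\le p_t(x,x)-\sum_je^{-\lambda_jt}\phi_j(x)^2\le e^{-(t-1)/8}p_1(x,x).
\]
With \eqref{pt} and \eqref{agmon}, this gives
\begin{equation}\label{inside}
\int_{X_R}p_t(x,x)=\sum_je^{-\lambda_jt}+O\big(\cB e^{-R/2}+\cB e^{2R-t/8}\big).
\end{equation}
By \eqref{bridge}, the left side differs from $H_X(t)$ by two kinds of loops.

The first kind are the trivial and peripheral loops rooted in $X_R$. By \eqref{DM}, $p_t^{\mathbb H}(d)\prec e^{-3t/16-2d/3}$. We unfold to the cyclic covers and use \eqref{wind}. The mass of these loops is at most a constant times
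\[
e^{-3t/16}\Big(Ge^R+\sum_{i=1}^n\int_{-\infty}^R\sum_{j\ne0}(|j|\rho)^{-4/3}\rho\,dr\Big)\prec Ge^{R-3t/16}.
\]

The second kind are the non-peripheral loops rooted at some $x\in E_i$ with $r>R$. They must visit the circle $\{r=1\}$ of $E_i$. Let $h(r)$ be the probability that Brownian motion from $x$ ever reaches the circle $\{r=2\}$. Apply the strong Markov property at the first visit to $\{r=1\}$, reverse time, and apply it again at the first visit to $\{r=2\}$. By \eqref{pt},
\[
\mathbb W^t_{x\to x}(\text{non-peripheral loops})\le h(r)\sup_{t'>0,\ r(y)=1}p_{t'}(x,y)\prec h(r)^2/\ell_0.
\]
In a cusp $h=1$. Otherwise $h(r)=\int_r^\infty\rho^{-1}\big/\int_2^\infty\rho^{-1}\prec\min(1,e^{r_i-r})$. In both cases $h^2\rho\prec(1+L_i)e^{-r}$. So these loops have mass $O(\cB e^{-R})$. Choosing $R=2+t/20$ in \eqref{inside} proves the formula for $H_X$.

\emph{Lower bounds.} Cover $X_{R_0}$ by $O(\cB^2)$ discs of radius $c\ell_0$ whose triples are embedded. By the Poincar\'e inequality on a tripled disc, the means of a function $u$ on two intersecting discs differ by $O(\|\nabla u\|)$. Chaining discs gives
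\[
\int_{X_{R_0}}|u-\bar u|^2\le\cB^C\|\nabla u\|^2,
\]
where $\bar u$ is the mean on $X_{R_0}$. If $\lambda_1$ exists, take a unit vector $u$ in the span of $\phi_0,\phi_1$ with $\bar u=0$. At least half of its mass lies in $X_{R_0}$, so $\lambda_1\ge\cB^{-C}$.

For $\lambda_0$ we may assume $L>0$. Choose $i$ with $L_i\ge L/n$. Along almost every ray of $E_i$, the Cauchy-Schwarz inequality gives $\phi_0^2\le\frac\pi{L_i}\int_0^\infty(\p_r\phi_0)^2\rho\,dr$. So $\phi_0^2$ has mean at most $\pi\lambda_0/L_i$ on the annulus $\{0<r<1\}\subset E_i$, whose area exceeds $1$. The Poincar\'e inequality above now gives $\frac34\le\int_{X_{R_0}}\phi_0^2\le\cB^C\lambda_0(1+1/L)$. Since $\lambda_*\prec\min(1,L)$ by \eqref{delta}, the proof is finished. \qed

\subsection{Proof of Proposition \ref{bottom}}
Put $R=\log(1/\eps)$. By \eqref{delta}, $\delta$ is close to $1$ and
\begin{equation}\label{lstar}
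\lambda_*=\frac L{2\pi^2N}\big(1+O(L/g)\big).
\end{equation}
Let $\p^*\subset\p X$ be the set of points whose inward normal segment of length $R$ minimizes the distance to $\p X$, and let $|\p^*|$ be its length.

\begin{lemma}\label{collar}
We have $\E\big[L-|\p^*|\big]\prec\eps^2L$.
\end{lemma}

\begin{proof}
Let $b\notin\p^*$ lie on the $i$-th boundary curve $\p_i$. Its normal meets a second minimizing segment at a cut point of depth less than $R$. The two segments form an essential simple arc of length less than $2R$. This arc leaves the half-collar, so $r_i<2R$ and $L_i\ge e^{-2R}$. Let $\ell$ be the length of the orthogeodesic homotopic to the arc. In the universal cover, the distance $t$ from $b$ to its foot satisfies $\cosh t\,\sinh\ell\le\sinh2R$.

The arc and the boundary curves that it meets determine a pair of pants $Y$. According as the arc joins $\p_i$ to another curve $\p_j$ or to itself, $Y$ has boundary lengths $(L_i,L_j,x)$ or $(L_i,x,y)$. Hyperbolic trigonometry \cite[Chapter 2]{Bus} shows that $\sinh^2(\ell/2)$ equals, respectively,
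\[
\frac{\cosh\frac x2+\cosh\frac{L_i-L_j}2}{2\sinh\frac{L_i}2\sinh\frac{L_j}2}\qquad\text{or}\qquad
\frac{\cosh^2\frac x2+\cosh^2\frac y2+2\cosh\frac x2\cosh\frac y2\cosh\frac{L_i}2}{\sinh^2\frac{L_i}2}.
\]
Let $\xi$ be the length of the non-peripheral part of $\p Y$ minus the length of its peripheral part. In all cases $\sinh^2(\ell/2)\ge e^{\xi/2}$, so $t\le2R-\xi/4$. Each $Y$ arises from $O(1)$ orthogeodesics. Therefore
\begin{equation}\label{bad}
|\p_i\setminus\p^*|\prec\sum_{Y\supset\p_i}(8R-\xi)_+,
\end{equation}
where $Y$ runs over pairs of pants.

By Lemma \ref{ratio}, $\frac12\le w_*\le\frac32$. The series $P^{N-1}$ has the factor $(1-w/w_1)^{-(N-1)}$, and the corresponding negative binomial law at $w_*$ has atoms $O(N^{-1/2})$. So every series $S$ with nonnegative coefficients satisfies
\[
[w^k](P^{N-1}S)\prec N^{-1/2}w_*^{-k}P(w_*)^{N-1}S(w_*).
\]
We bound the volumes of the pieces of $X\setminus Y$ by coefficients as in the proof of \eqref{cut}, and apply this inequality. We then divide by $V_{g,n}(\bL)$, using the last claim of Lemma \ref{ratio}. Since $S_x(w_*)\asymp e^{\sqrt{w_*}x/2}/(1+x)$, the density in \eqref{MIF} for the orbit of $Y$ is at most a constant times
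\[
\Omega_Y\,e^{\sqrt{w_*}\,\xi/2}\prod_{\text{ends $j$ of $X$ in }Y}(1+L_j).
\]

The pants containing $\p_i$ and a given second end form one orbit, with $\Omega_Y\prec1/g$. Among those containing no second end, the orbit with connected complement also has $\Omega_Y\prec1/g$. The complements of the others have the same types as the two sides of a separating curve on a surface of type $(g,n-1)$. By Lemma \ref{types}, they have $\sum\Omega_Y\prec n^2/g^2\prec1/g$. Taking expectations in \eqref{bad},
\[
\E|\p_i\setminus\p^*|\prec\frac{(1+L_i)(n+L+R)}g\int_{-\infty}^{8R}(8R-\xi)e^{\sqrt{w_*}\xi/2}d\xi\prec(1+L_i)\,\eps^9e^{5R}.
\]
Only curves with $L_i\ge e^{-2R}$ contribute, and for them the right side is $O(\eps^2L_i)$. Summing over $i$ proves the lemma.
\end{proof}

Let $\varrho$ be the signed distance to $\p X$, positive inside $X$. Its level sets have length at most $L\cosh\varrho$. Define
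\[
u=\int_{-\infty}^{\min(\varrho,R)}\frac{dr}{\cosh r}\Big/\int_{-\infty}^R\frac{dr}{\cosh r}.
\]
The denominator is $\pi-O(\eps)$, and $u=1$ on $X$ outside a set of area $O(L/\eps)$. So
\[
\|\nabla u\|^2\le\frac L\pi(1+O(\eps)),\qquad\|u\|^2=2\pi N(1+O(\eps)).
\]
With \eqref{lstar}, the Rayleigh quotient of $u$ gives the upper bound on $\lambda_0$.

By Lemma \ref{collar} and Markov's inequality, $|\p^*|\ge(1-\eps)L$ outside an event of probability $O(\eps)$. Assume this inequality. Normal coordinates embed $\p^*\times(-\infty,R)$ in $\bar X$. On almost every normal line we have $\phi_0^2\le\pi\int_{-\infty}^R(\p_\varrho\phi_0)^2\cosh\varrho\,d\varrho$. Hence $\phi_0^2$ has mean at most $\pi\lambda_0/|\p^*|$ on the region $Z=\p^*\times(R-1,R)$. This region has area $\asymp L/\eps$, and $u=1-O(\eps)$ on it.

Write $u=\langle u,\phi_0\rangle\phi_0+u^\perp$. Then $\|u^\perp\|^2\le\|\nabla u\|^2/\lambda'\le L/\lambda'$. Taking root mean squares on $Z$ gives
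\[
1-O(\eps)\le\|u\|\sqrt{\pi\lambda_0/|\p^*|}+O\big(\sqrt{\eps/\lambda'}\big).
\]
By \eqref{lstar}, this is the lower bound. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\PP(\ell_0<u)\prec u^2$, we have $\E\cB\prec G$. Splitting according to whether $\ell_0\ge G^{-3}$, we also get
\begin{equation}\label{logB}
\E[Z\log\cB]\prec\E[Z]\log G+G^{-1}\qquad\text{for random variables }0\le Z\prec\cB.
\end{equation}

Put $t_0=80\log G$, $y_j=e^{-t_0\lambda_j}$ and $y_*=e^{-t_0\lambda_*}$. For $t\ge1$ we have $\varphi_t(u)\prec\sqrt t\min(1,e^{2t-u})$. By \eqref{laplace} with killing rates $0$ and $2$,
\[
\int_0^{3t_0}e^{-\kappa t}\varphi_t(u)\frac{dt}t\le\min(1,e^{6t_0-u}).
\]
So Theorem \ref{short} applies to this integral, and to $c\,\varphi_{kt_0}/\sqrt{t_0}$ for $k=1,2,3$. We combine it with \eqref{heatmass}, \eqref{modeltrace} and Proposition \ref{trace}. With $\eps_1=G^{-\eta_1}$ for a small constant $\eta_1>0$, we obtain
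\begin{gather}
\E\sum_jy_j^k=y_*^k+O(\eps_1)\qquad(k=1,2,3),\label{moments}\\
\E|\mu^\kappa_{\bar X}|-\fc(s,\delta)=\E\sum_jI(\lambda_j)-I(\lambda_*)+O(\eps_1),\qquad I(\lambda)=\int_{3t_0}^\infty e^{-(\kappa+\lambda)t}\frac{dt}t.\label{tail}
\end{gather}
Write $I(\lambda)=e^{-t_0\lambda}\psi(\lambda)$. Differentiating under the integral gives, uniformly in $\kappa\ge0$,
\begin{equation}\label{psi}
|I'(\lambda)|\le\frac1\lambda,\qquad|\psi'(\lambda)|\le\frac{e^{-2t_0\lambda}}\lambda,\qquad\text{and so}\quad\psi(\lambda)\le1+\log\frac1\lambda\quad(0<\lambda\le1).
\end{equation}
It remains to show that the right side of \eqref{tail} is $O(G^{-\eta})$.

\smallskip
\emph{Case 1: $\lambda_*\ge\eps_1^{1/4}$.} Then every $\lambda_j$ is at least $\cB^{-C}$. By \eqref{moments}, $\E\sum_jy_j(y_j-y_*)^2\prec\eps_1$. The Cauchy-Schwarz inequality then gives
\[
\E\sum_jy_j|y_j-y_*|\prec\eps_1^{1/2}.
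\]
We claim that $|\psi(\lambda_j)-\psi(\lambda_*)|\prec\lambda_*^{-1}|y_j-y_*|\log\cB$. If $\lambda_j\ge\lambda_*/2$, this follows by integrating \eqref{psi}. If $\lambda_j<\lambda_*/2$, the left side is at most $y_j\log(\lambda_*/\lambda_j)\prec y_j\log\cB$, while $y_j-y_*\ge y_j(1-e^{-t_0\lambda_*/2})\ge y_j\lambda_*$. So the claim holds. By \eqref{moments} and \eqref{logB},
\[
\E\sum_jI(\lambda_j)-I(\lambda_*)=\E\sum_jy_j\big(\psi(\lambda_j)-\psi(\lambda_*)\big)+O\big(\eps_1\psi(\lambda_*)\big)\prec\eps_1^{1/4}\log G.
\]

\smallskip
\emph{Case 2: $\lambda_*<\eps_1^{1/4}$.} Then $L\prec\eps_1^{1/4}g$, so $G\asymp g$. If $L=0$, then $\lambda_0=\lambda_*=0$. If $L>0$, Proposition \ref{bottom} applies with $\eps\prec g^{-c}$. In both cases $\lambda_0\le2\lambda_*$, so $y_0\ge1-2t_0\eps_1^{1/4}$. Now \eqref{moments} gives
\[
\E\sum_{j\ge1}y_j\prec t_0\eps_1^{1/4}.
\]
By \eqref{psi}, \eqref{logB} and Proposition \ref{trace}, it follows that $\E\sum_{j\ge1}I(\lambda_j)\prec t_0^2\eps_1^{1/4}$. This finishes the case $L=0$.

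Let $L>0$. The last display also gives $\PP(\lambda'<1/t_0)\prec t_0\eps_1^{1/4}$. By \eqref{psi},
\[
|I(\lambda_0)-I(\lambda_*)|\le|\log(\lambda_0/\lambda_*)|.
\]
By Proposition \ref{bottom}, the right side is $O(\sqrt{\eps t_0})$ outside an event of probability $O(\eps+t_0\eps_1^{1/4})$. It is always $O(\log\cB)$, because $\lambda_*\cB^{-C}\le\lambda_0\le2\lambda_*$. So its expectation is $O(G^{-\eta})$ by \eqref{logB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{delta}, $\delta\to1$ exactly when $L=o(g)$. For $s>1$, the function $\fc(s,\cdot)$ is continuous and strictly increasing on $[0,1]$. This gives (1).

For (2), the reflection formula gives $\fc(1,\delta)=\sum_j\frac1j\log\frac{\pi\delta/j}{\sin(\pi\delta/j)}$. As $\delta\to1$ this is $-\log(1-\delta)+c_0+o(1)$, and $1-\delta\sim L/(4\pi^2g)$.

For (3), recall that $|\mu_X^\kappa|=-\log Z_X(s)$ on a closed surface \cite{LeW}. As $\kappa\to0$,
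\[
|\mu^\kappa_X|+\log(s-1)\to-\log Z_X'(1),\qquad\fc(s,1)+\log(s-1)\to c_0.
\]
By \eqref{heatmass} and Proposition \ref{trace}, for $0<\kappa\le1$ the first expression is dominated by $\int_0^1H_X(t)\frac{dt}t+C\cB\log\cB$. This is integrable by Theorem \ref{short}. So we may let $\kappa\to0$ in Theorem \ref{main}, with $g$ fixed.
\end{proof}

\begin{rem*}
We justify the claims on the range made in the introduction. By \eqref{heatmass} and Proposition \ref{trace}, $|\mu^\kappa_{\bar X}|=\infty$ whenever $\lambda_0<\frac1{40}$ and $\kappa+\lambda_0\le0$. If $\kappa=L=0$, this holds for every $X$. If $\kappa<0$, it holds on the open set where a sufficiently short geodesic cuts off a one-holed torus.

Next let $\bL=0$ and $n\asymp\sqrt g$, and fix $\kappa>0$. By Gatignol-Thomas \cite[Theorem 1.5]{GT}, $[k,l,0,\dots,0]_{g-1}/V_{g,n}(0)\to1$ for fixed $k,l$, where the bracket has $n+2$ entries. By Fatou's lemma, the simple non-separating geodesics contribute at least $\fc(s,1)-o(1)$. The geodesics of length at most $1$ that cut off two cusps add at least $c\,n^2V_{g,n-1}(0)/V_{g,n}(0)$, which is $\asymp n^2/g\asymp1$ by the same theorem. So Theorem \ref{main} is false for $\alpha=\frac12$.
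\end{rem*}

\begin{thebibliography}{WLQ+26}

\bibitem[Agg21]{Agg} A. Aggarwal, \emph{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. \textbf{226} (2021).

\bibitem[BGL25]{BGL} S. Barazer, A. Giacchetto and M. Liu, \emph{Length spectrum of large genus random metric maps}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[Bor16]{Bor} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Birkh\"auser, 2016.

\bibitem[Bus92]{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[DM88]{DM} E. B. Davies and N. Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. \textbf{57} (1988).

\bibitem[GT26]{GT} M. Gatignol and J. Thomas, \emph{Lengths of closed geodesics on random non-compact hyperbolic surfaces}, arXiv:2610.41002.

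\bibitem[Gui26]{Gui} M. Guillermit, \emph{A refinement of the asymptotic expansion of Weil-Petersson volumes}, arXiv:2607.20341.

\bibitem[HeW24]{HeW} Y. He and Y. Wu, \emph{Averages of determinants of Laplacians over moduli spaces for large genus}, arXiv:2411.12971.

\bibitem[HW26]{HW} J. Hou and Y. Wu, \emph{The total mass of Brownian loop measure of Riemann surfaces for large genus}, arXiv:2607.02168.

\bibitem[JL23]{JL} S. Janson and B. Louf, \emph{Unicellular maps vs.\ hyperbolic surfaces in large genus: simple closed curves}, Ann. Probab. \textbf{51} (2023).

\bibitem[LW04]{LaW} G. F. Lawler and W. Werner, \emph{The Brownian loop soup}, Probab. Theory Related Fields \textbf{128} (2004).

\bibitem[LW26]{LeW} R. Lemonde and J. Wang, \emph{Brownian loops and the Selberg zeta function}, arXiv:2601.13086.

\bibitem[LX26]{LX} K. Liu and H. Xu, \emph{Uniform asymptotics and the Weil-Petersson constant}, arXiv:2610.33752.

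\bibitem[Mir07]{Mir07} M. Mirzakhani, \emph{Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007).

\bibitem[Mir13]{Mir13} M. Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013).

\bibitem[MP19]{MP} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem[MZ15]{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem[Nau23]{Nau} F. Naud, \emph{Determinants of Laplacians on random hyperbolic surfaces}, J. Anal. Math. \textbf{151} (2023).

\bibitem[SSS19]{SSS} P. Saad, S. H. Shenker and D. Stanford, \emph{JT gravity as a matrix integral}, arXiv:1903.11115.

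\bibitem[WLQ+26]{W+} Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen and R. Xia, \emph{Uniform large-genus asymptotics of Weil-Petersson volumes}, arXiv:2610.35492.

\bibitem[WaX25]{WaX} Y. Wang and Y. Xue, \emph{The Brownian loop measure on Riemann surfaces and applications to length spectra}, Comm. Pure Appl. Math. \textbf{78} (2025).

\bibitem[WuX22]{WuX} Y. Wu and Y. Xue, \emph{Random hyperbolic surfaces of large genus have first eigenvalues greater than $\frac3{16}-\epsilon$}, Geom. Funct. Anal. \textbf{32} (2022).

\end{thebibliography}

\end{document}
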